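\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{observation}[thr]{Observation}

\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\newtheorem{pr}[thr]{Problem}

\theoremstyle{remark}
\newtheorem{remr}[thr]{Remark}

\numberwithin{equation}{section}

\def\psd{\operatorname{PSD\, rank}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\tr{\operatorname{tr}}
\def\im{\operatorname{im}}
\def\M{\mathcal{M}}
\def\eps{\varepsilon}

\begin{document}

\title[A short proof that PSD rank is $\exists\R$-complete]{A short proof that positive \\ semidefinite rank is $\exists\R$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A PSD factorization of size $r$ expresses the entries of a matrix as $\tr(X_iY_j)$ with real positive semidefinite $r\times r$ matrices $X_i$, $Y_j$. Shitov proved that deciding whether such a factorization exists is complete for the existential theory of the reals. We give a short proof of his theorem, in which an identity submatrix fixes the diagonals of all the factors and the off-diagonal entries hold the variables. The matrices that we construct have entries in $\{0,1,\ldots,20\}$.
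\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a real matrix with entries $A(i|j)\geqslant0$. A \textit{PSD factorization} of $A$ of \textit{size} $r$ assigns real positive semidefinite (PSD) $r\times r$ matrices $X_i$ to the rows and $Y_j$ to the columns so that $A(i|j)=\tr(X_iY_j)$. The least possible size is the \textit{PSD rank} of $A$, and padding with zeros gives factorizations of all larger sizes. This invariant measures how large a semidefinite program describing a given polytope has to be~\cite{FMPTW,GPT}; see~\cite{PSD} for a survey. We are concerned with the following question.

\begin{pr}\label{prpsd} (PSD RANK.) For a nonnegative integer matrix $A$ and a positive integer $r$, decide whether $\psd(A)\leqslant r$.
\end{pr}

Shitov~\cite{Sh} showed that this problem is polynomial-time equivalent to the existential theory of the reals, which settled the NP-hardness conjectured in~\cite{PSD}. Later he obtained the same result for Hermitian factors~\cite{ShFurther}.\footnote{We quote this result from~\cite[entry A22]{SCM} and have not compared its proof with ours. Numbered statements of~\cite{PSD,Sh,ShTensor} refer to the arXiv preprints.} The reduction in~\cite{Sh} passes through a matrix completion problem and represents a vector $u\in\R^3$ by the factor $uu^\top$. This creates three tasks. The gadgets that stand for unknown entries have to be removed one by one, with a case analysis of subspaces (Lemmas~4.8 and~5.5 there). The remaining factors have to be forced to have rank one (Lemma~5.2). Finally, $\tr(uu^\top vv^\top)=(u\cdot v)^2$ does not determine the sign of $u\cdot v$, so the equations are recovered from a zero pattern, by a projective argument in thirteen steps (Lemma~6.6).

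We keep the route through matrix completion, as well as Shitov's gadget with two extra rows and columns per unknown entry. What we change is the representation of $u$, which becomes
\begin{equation}\label{eqH}
H(u)=\begin{pmatrix}2&u_1&u_2\\u_1&2&u_3\\u_2&u_3&2\end{pmatrix},\qquad\text{so that}\qquad\tr\bigl(H(u)H(v)\bigr)=12+2\,u\cdot v.
\end{equation}
The diagonal of $H(u)$ is known in advance, so we can put into our matrix an identity block whose order equals the size of the factorization in question. Such a block fixes the diagonals of all factors, and this separates all the gadgets at once. The factors $H(u)$ need no rank condition, and no signs are lost. What remains is ordinary rank-three completion, which Shitov treated in~\cite{ShTensor} and for which we give a shorter argument. Apart from elementary linear algebra, the only result we use without proof is a classical bound on real zeros of polynomials, which is used in~\cite{Sh} as well.

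\section{The class $\exists\R$}

We consider formulas built from real variables, the symbols $0,1,+,-,\cdot,=,<$, and Boolean connectives.

\begin{pr}\label{pretr} (ETR.) Decide whether some real values of the variables make a given formula true.
\end{pr}

A problem lies in $\exists\R$ if it has a polynomial-time many-one reduction to ETR, and it is $\exists\R$-\textit{complete} if ETR also has such a reduction to it.

\begin{remr}\label{remin}
PSD RANK lies in $\exists\R$. Indeed, a nonnegative matrix with $m$ rows has a factorization of size $m$ with diagonal factors, so we can replace $r$ by $\min\{r,m\}$. Then the equations $A(i|j)=\tr(U_iU_i^\top V_jV_j^\top)$ in unknown $r\times r$ matrices $U_i,V_j$ make up an equivalent instance of ETR of polynomial length.
\end{remr}

Here is Shitov's theorem~\cite[Theorem~2.3]{Sh}, together with a bound on the entries that comes out of our proof.

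\begin{thr}\label{thrmain}
PSD RANK is $\exists\R$-complete, and it remains so for matrices with entries in $\{0,1,\ldots,20\}$.
\end{thr}

Section~3 brings ETR to a standard form, and Section~4 explains how an identity block fixes the diagonals. We reduce matrix completion to PSD RANK in Section~5, and we reduce the standard form of ETR to matrix completion in Section~6. Section~7 combines the reductions and comments on other ground fields.

\section{A standard form of ETR}

An \textit{elementary system} is a finite set $\Gamma$ of non-constant polynomials, each of the form $a+b-c$ or $ab-c$ with $a,b,c\in\{0,1,x_1,\ldots,x_n\}$. A \textit{solution} is a common real zero of these polynomials, and we often write them as equations $a+b=c$ and $ab=c$. The material of this section is well known, see~\cite{Mat,Sch} and~\cite[Section~3]{Sh}. It relies on the following bound of Grigoriev and Vorobjov~\cite[Lemma~9]{GV}; explicit constants can be found in~\cite{BR}.

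\begin{thr}\label{thrGV}
There is an integer $C$ with the following property. If an integer polynomial of degree at most four and bit length $L$ has a real zero, then it has one in which all coordinates have absolute value at most $2^{2^{CL}}$.
\end{thr}

\begin{lem}\label{lemstd}
Given a formula $\Phi$, one can compute in polynomial time an elementary system $\Gamma$ that has a solution in $[-1,1]^n$ if $\Phi$ is satisfiable, and has no real solution otherwise.
\end{lem}

\begin{proof}
Moving the negations to the atoms, we write $\Phi$ in terms of $\wedge$, $\vee$, and atoms $g\geqslant0$, $g>0$. We replace these atoms by $g-w^2=0$ and $gw^2-1=0$, respectively, with a new variable $w$ each time. Then we repeatedly replace $(g=0)\wedge(h=0)$ by $g^2+h^2=0$ and $(g=0)\vee(h=0)$ by $gh=0$. This leaves one equation $f=0$, where $f$ is not expanded but is given by a sequence of linearly many arithmetic operations. We introduce a variable for the result of each operation, write $z=a-b$ as $z+b=a$, and add the equation $z+0=0$ for the last result $z$. We obtain an elementary system $\Gamma_0$ that is solvable exactly when $\Phi$ is satisfiable.

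Let $\ell=CL$, where $L$ is the bit length of $\sum_{g\in\Gamma_0}g^2$. We take new variables $\eps_0,\ldots,\eps_\ell$ and the equations $\eps_0+\eps_0=1$ and $\eps_s\eps_s=\eps_{s+1}$ for $s<\ell$, which force $\eps=\eps_\ell$ to equal $2^{-2^\ell}$. The system $\Gamma$ consists of these equations and a modified copy of $\Gamma_0$. In this copy we first replace the constant $1$ by $\eps$, and then replace each equation $ab=c$ by $ab=w$ and $\eps c=w$ with a new variable $w$. A point $\xi$ solves $\Gamma_0$ if and only if $\eps\xi$ extends to a solution of $\Gamma$. If $\xi$ is chosen as in Theorem~\ref{thrGV}, then all coordinates of the extension lie in $[-1,1]$.
\end{proof}

\section{Auxiliary results on PSD factorizations}

We use three textbook facts. PSD matrices $X,Y$ satisfy $\tr(XY)=0$ if and only if their images are orthogonal. If a diagonal entry of a PSD matrix is zero, then so are its row and column. A symmetric matrix is PSD if it is \textit{diagonally dominant}, that is, if each diagonal entry is at least the sum of the absolute values of the other entries in its row. We write $e_1,e_2,\ldots$ for the standard basis vectors.

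\begin{observation}\label{obsdual}
Suppose that $a_1,\ldots,a_r,b_1,\ldots,b_r\in\R^r$ and that the matrix $(a_s\cdot b_t)$ is the identity. Then both families are bases, and the matrix $G$ with columns $b_1,\ldots,b_r$ satisfies $G^\top a_t=G^{-1}b_t=e_t$ for all $t$.
\end{observation}

The next lemma is our main tool. Its proof uses a familiar way of bounding the ranks of factors by a zero pattern; compare~\cite{GRT} and~\cite[Theorem~2.10]{PSD}.

\begin{lem}\label{lemdiag}
A nonnegative matrix $\left(\begin{smallmatrix}I_r&Q\\P&W\end{smallmatrix}\right)$ has PSD rank at most $r$ if and only if $W$ has a PSD factorization $(X_i),(Y_j)$ of size $r$ such that
\begin{equation}\label{eqdiag}
X_i(t|t)=P(i|t)\quad\text{and}\quad Y_j(t|t)=Q(t|j)\qquad\text{for all }i,j,t.
\end{equation}
\end{lem}

\begin{proof}
The equations~\eqref{eqdiag} say precisely that we get a factorization of the whole matrix by assigning $e_te_t^\top$ to its $t$th row and $t$th column, for $t=1,\ldots,r$. So it suffices to bring an arbitrary factorization of size $r$ to this form.

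Let $B_t$ and $C_t$ be the factors of the first $r$ rows and columns. Since $\tr(B_tC_t)\neq0$, there are $a_t\in\im B_t$ and $b_t\in\im C_t$ with $a_t\cdot b_t=1$. For $s\neq t$ we have $\im B_t\perp\im C_s$, so Observation~\ref{obsdual} applies. Being orthogonal to the $r-1$ independent vectors $b_s$ with $s\neq t$, the image of $B_t$ is spanned by $a_t$. Hence $B_t=\lambda_ta_ta_t^\top$ with $\lambda_t>0$. In the same way, and because $\tr(B_tC_t)=1$, we get $C_t=\lambda_t^{-1}b_tb_t^\top$. After multiplying $a_t$ and dividing $b_t$ by $\sqrt{\lambda_t}$, we can assume that $\lambda_t=1$.

Now take $G$ from Observation~\ref{obsdual}. We replace every row factor $X$ by $G^\top XG$ and every column factor $Y$ by $G^{-1}Y(G^{-1})^\top$. The factors remain PSD, the numbers $\tr(XY)$ do not change, and both $B_t$ and $C_t$ turn into $e_te_t^\top$.
\end{proof}

\section{Matrix completion and PSD rank}

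In an \textit{incomplete matrix} $S$, every entry is either \textit{known} or \textit{unknown}. For us, the known entries are always integers between $-3$ and $3$. A \textit{realization} of $S$ is a choice of vectors $u_i,v_j\in\R^3$ with $u_i\cdot v_j=S(i|j)$ for all known entries. Thus $S$ has a realization if and only if it can be completed to a matrix of rank at most three.

\begin{defn}\label{defM}
Let $S$ have $k$ unknown entries, and put $r=2k+3$. We split $\{4,\ldots,r\}$ into $k$ pairs and give one pair to each unknown entry. We set $P(i|t)=2$ if $t\leqslant3$ or $t$ is in the pair of an unknown entry of the $i$th row. We set $Q(t|j)=2$ if $t\leqslant 3$ or $t$ is in the pair of an unknown entry of the $j$th column. All other entries of $P$ and $Q$ are zero. Finally, we put
$$W(i|j)=\begin{cases}12+2S(i|j)&\text{if $S(i|j)$ is known,}\\20&\text{otherwise,}\end{cases}
\qquad\quad\M(S)=\begin{pmatrix}I_r&Q\\P&W\end{pmatrix}.$$
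\end{defn}

\begin{lem}\label{lemyes}
If $S$ has a realization with all vectors in $[-1,1]^3$, then $\psd(\M(S))\leqslant r$.
\end{lem}

\begin{proof}
We define block diagonal matrices $X_i$ and $Y_j$ whose leading $3\times3$ blocks are $H(u_i)$ and $H(v_j)$. For each unknown position $(i,j)$, the blocks of $X_i$ and $Y_j$ on the corresponding pair are, respectively,
$$\begin{pmatrix}2&z\\z&2\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}2&2\\2&2\end{pmatrix},\qquad\text{where }z=-\frac{u_i\cdot v_j}{2}.$$
All other blocks are zero. These matrices satisfy~\eqref{eqdiag}, and they are diagonally dominant because $|z|\leqslant3/2$. By~\eqref{eqH}, the leading blocks contribute $12+2\,u_i\cdot v_j$ to $\tr(X_iY_j)$. There is no other contribution if $S(i|j)$ is known. If it is unknown, there is exactly one more, equal to $8+4z=8-2\,u_i\cdot v_j$. In both cases $\tr(X_iY_j)=W(i|j)$, and Lemma~\ref{lemdiag} applies.
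\end{proof}

\begin{lem}\label{lemno}
If $\psd(\M(S))\leqslant r$, then $S$ has a realization.
\end{lem}

\begin{proof}
Take $X_i,Y_j$ from Lemma~\ref{lemdiag}. By~\eqref{eqdiag}, their leading $3\times3$ blocks are $H(u_i)$ and $H(v_j)$ for some $u_i,v_j\in\R^3$. Suppose that $S(i|j)$ is known. Then no unknown entry lies in both the $i$th row and the $j$th column, so for each $t>3$ we have $X_i(t|t)=0$ or $Y_j(t|t)=0$. Hence the $t$th row and column vanish in $X_i$ or in $Y_j$, and only the leading blocks contribute to $\tr(X_iY_j)$. This gives $12+2S(i|j)=12+2\,u_i\cdot v_j$.
\end{proof}

\section{Matrix completion and ETR}

Let $\Gamma$ be an elementary system, and let $V=\{0,1,x_1,\ldots,x_n\}$. We label the rows and columns of an incomplete matrix by triples of polynomials. The rule for its entries and the normalization in the proof below are taken from~\cite[Section~4]{ShTensor}, but we need fewer labels and no induction. In the spirit of von Staudt's constructions, the labels describe the points $(a,b)$ and the lines $x=c$, $y=c$, $x+y=c$, $y=cx$ of the plane.

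\begin{defn}\label{defS}
The column labels of $S=S_\Gamma$ are $e_1,e_2,e_3$ and the triples $(a,b,1)$ with $a,b\in V$. The row labels are $e_1,e_2,e_3$ and the triples
$$(1,0,-c),\quad(0,1,-c),\quad(1,1,-c),\quad(c,-1,0)\qquad\text{with }c\in V.$$
We set $S(p|q)=p\cdot q$ if the polynomial $p\cdot q$ is constant, and $S(p|q)=0$ if it belongs to $\Gamma$. The other entries are unknown.
\end{defn}

The two cases do not overlap because $\Gamma$ contains no constants. Setting all variables to zero shows that the known entries are integers between $-3$ and $3$.

\begin{lem}\label{lemS}
If $\Gamma$ has a solution in $[-1,1]^n$, then $S_\Gamma$ has a realization with all vectors in $[-1,1]^3$. If $S_\Gamma$ has any realization, then $\Gamma$ has a solution.
\end{lem}

\begin{proof}
For the first claim, evaluate all labels at the solution.

Conversely, let $(u_p),(v_q)$ be a realization. The labels $e_1,e_2,e_3$ cut out an identity submatrix. By Observation~\ref{obsdual}, a substitution $u_p\to G^\top u_p$, $v_q\to G^{-1}v_q$ lets us assume that $u_{e_t}=v_{e_t}=e_t$. The known entries $S(p|e_t)$ and $S(e_t|q)$ now show that each vector agrees with its label in every coordinate where the label is constant. In particular,
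$$u_{(1,0,-c)}=(1,0,-\xi_c),\qquad u_{(0,1,-c)}=(0,1,-\eta_c)$$
for some real numbers $\xi_c,\eta_c$ indexed by $c\in V$, and $\xi_c=c$ for $c\in\{0,1\}$. We find the remaining coordinates from the fact that $u_p\perp v_q$ whenever $p\perp q$.

(1) The column label $(a,b,1)$ is orthogonal to $(1,0,-a)$ and $(0,1,-b)$. Therefore $v_{(a,b,1)}=(\xi_a,\eta_b,1)$.

(2) The row label $(1,1,-c)$ is orthogonal to $(c,0,1)$ and $(0,c,1)$. Therefore $u_{(1,1,-c)}=(1,1,-\xi_c)$ and $\eta_c=\xi_c$.

(3) The row label $(c,-1,0)$ is orthogonal to $(1,c,1)$. Therefore $u_{(c,-1,0)}=(\xi_c,-1,0)$.

So every vector is the value of its label at the point $\xi=(\xi_{x_1},\ldots,\xi_{x_n})$. Every $g\in\Gamma$ is the product $p\cdot q$ of a row label and a column label, since
$$a+b-c=(1,1,-c)\cdot(a,b,1),\qquad ab-c=(a,-1,0)\cdot(b,c,1).$$
We conclude that $g(\xi)=u_p\cdot v_q=S(p|q)=0$.
\end{proof}

\section{Proof of the main result}

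\begin{proof}[Proof of Theorem~\ref{thrmain}]
In view of Remark~\ref{remin}, it remains to reduce ETR to PSD RANK. Given a formula $\Phi$, we compute $\Gamma$ by Lemma~\ref{lemstd} and output the matrix $\M(S_\Gamma)$ and the number $r$ of Definition~\ref{defM}. This takes polynomial time, since $S_\Gamma$ has $O(n)$ rows and $O(n^2)$ columns. All entries of $\M(S_\Gamma)$ belong to $\{0,1,\ldots,20\}$.

If $\Phi$ is satisfiable, then $\Gamma$ has a solution in $[-1,1]^n$, and Lemmas~\ref{lemS} and~\ref{lemyes} give $\psd(\M(S_\Gamma))\leqslant r$. If this inequality holds, then $\Gamma$ has a solution by Lemmas~\ref{lemno} and~\ref{lemS}, so $\Phi$ is satisfiable.
\end{proof}

The same construction recovers two known results on other ground fields. First, let the factors be Hermitian, as in~\cite{ShFurther}. Section~4 remains valid with conjugate transposes. For $u\in\mathbb{C}^3$, let $H(u)$ be the Hermitian matrix with the upper triangle shown in~\eqref{eqH}. The trace formula in~\eqref{eqH} then holds with the real dot product of $\mathbb{C}^3=\R^6$. So Lemmas~\ref{lemyes} and~\ref{lemno} hold for realizations in this space, with the cube replaced by the condition that all complex coordinates have modulus at most one. We apply them to $S'=\left(\begin{smallmatrix}S_\Gamma&0\\0&I_3\end{smallmatrix}\right)$. A realization of $S_\Gamma$ in $[-1,1]^3$ extends to $S'$ by the vectors $\sqrt{-1}\,e_t$. Conversely, a completion of $S'$ of rank at most six contains a completion of $S_\Gamma$ of rank at most three. Thus $\Phi\mapsto(\M(S'),r)$ reduces ETR to the Hermitian version of PSD RANK.

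Second, let the factors have entries in a subfield $F\subseteq\R$. The only step of Sections~4--6 that may leave $F$ is the scaling by $\sqrt{\lambda_t}$. If we omit it, the right-hand sides in~\eqref{eqdiag} are multiplied by $\lambda_t$ and $\lambda_t^{-1}$. The products $X_i(t|t)Y_j(t|t)$ stay the same, so the off-diagonal entries of the leading blocks still give a realization in Lemma~\ref{lemno}. Hence a factorization of $\M(S_\Gamma)$ of size $r$ over $F$ yields a solution of $\Gamma$ in $F^n$, and a solution in $F^n\cap[-1,1]^n$ yields such a factorization. Now let $\alpha$ be an irrational real algebraic number with minimal polynomial $f\in\Z[x]$. The proof of Lemma~\ref{lemstd}, started from the equation $f=0$ and with $\ell$ large enough, gives a system that has a solution over $\Q(\alpha)$ in the cube and has no rational solution. So the PSD ranks over $\Q$ and $\Q(\alpha)$ differ on some integer matrix. This is Shitov's extension~\cite[Section~7]{Sh} of a theorem of Fawzi, Gouveia, and Robinson~\cite{FGR}.

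\end{document}
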